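\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Least Dissipation Behind a Visible Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded signal is read from a stationary Markov jump process whose states and rates are unknown. We ask how much entropy the process must produce for the power spectrum of the signal to reach a given height at a given frequency. For signals in the unit disc, we determine the optimal trade-off exactly and in closed form. For signals in any compact convex planar set, we determine it up to an additive constant, and show that its limiting slope depends only on the perimeter of the set. It follows that $N$ coherent oscillations in the autocovariance of a real signal cost $4\pi^2VN$ units of entropy per period, to within an additive constant below $51$, where $V\le 1$ is the power of the oscillation relative to that in a square wave. Oberreiter, Seifert and Barato asked for this cost and conjectured an answer in terms of an eigenvalue of the generator; their conjecture was recently disproved. Earlier bounds for general networks involve an eigenvector or the short-time fluctuations of the signal. Ours use only the range of the signal and one value of its spectrum.
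\end{abstract}

\section{Introduction}
We consider a continuous-time Markov process on a finite state space, running in its steady state. An observer records a bounded function of the state, such as a concentration, the on--off status of a channel, or a phase. The number of states and the transition rates are hidden. If the process satisfies detailed balance, the autocovariance of the record is a mixture of decaying exponentials. An oscillating autocovariance, or a sharp line in the power spectrum, therefore shows that the process produces entropy. Our problem is to find the least rate of entropy production, over all finite networks, that is compatible with a line of given height.

\subsection{Prior Works on the Cost of Coherent Oscillations}
The cost of accurate biochemical oscillations was studied in specific models by Cao et al. \cite{cao}. Oberreiter et al. \cite{obs} asked for the universal minimal cost of $N$ coherent oscillations, as these are visible in correlation functions. They defined $N=\omega/(2\pi\gamma)$ through the slowest non-zero eigenvalue $-\gamma+i\omega$ of the generator. On numerical evidence, they conjectured that the entropy produced per period is at least $4\pi^2N$ whenever $N\geq 1/(2\pi)$. Bounds of this type hold for weakly noisy limit cycles \cite{santolin} and for Ornstein--Uhlenbeck processes \cite{nagayama}. For general networks, Shiraishi \cite{shiraishi26} disproved the conjecture: the entropy production can tend to zero while $N$ does not.

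The known replacements for general networks involve the eigenfunction $\phi$. Gu \cite{gu} proved the conjectured bound with the extra factor $E|\phi|^2/\max|\phi|^2$. Ma et al. \cite{ma} refined this result, and Zheng \cite{zheng} gave a related bound for diffusions. An observer of a single signal does not know $\phi$, so these results leave open the question about visible oscillations.

\subsection{Prior Works on Spectra and Correlation Functions}
The work closest to ours is that of Dechant \cite{dechant}. For a signal in $[-1,1]$ with spectrum $S$, and a process with entropy production rate $\sigma$, it is shown in \cite[(25)--(26)]{dechant} that
\begin{equation}\label{eq:dechant}
S(\omega)\leq \frac{2\sigma+\Gamma}{\omega^2},\qquad \Gamma=\lim_{\nu\to\infty}\nu^2S(\nu).
\end{equation}
The constant $\Gamma$ measures the short-time fluctuations of the signal. It can be arbitrarily large even when $\sigma=0$. Thus \eqref{eq:dechant} does not limit the height of a line in terms of dissipation alone.

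Other bounds use the asymmetry of the cross-correlation of two observables \cite{shiraishi23,raux,ma}, which the autocovariance of one real signal does not reveal. Still others constrain oscillations through the cycles of the network \cite{barato,ohga,jia}. The viewpoint of minimising dissipation over all networks that reproduce an observed statistic appears in Skinner and Dunkel \cite{skinner}, for transition statistics.

\subsection{Our Motivation to Study the Height of a Line}
A term $Ae^{-\gamma|t|}\cos\omega t$ in the autocovariance contributes about $A/\gamma$ to $S(\omega)$. The quantity $\omega S(\omega)$ is then about $2\pi AN$, so it counts coherent oscillations, weighted by their power. Unlike an eigenvalue, it can be measured, and it is defined even when no single mode dominates. Some weighting is unavoidable, since an oscillator that is rarely switched on can be very coherent at almost no average cost.

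\subsection{Contributions}
\begin{enumerate}
\item For signals in the unit disc, we find the supremum of $\omega S(\omega)$ for every value of $\sigma/\omega$. It is an algebraic arc followed by a straight line, and the two meet at a point determined by the golden ratio.
\item For signals in $[-1,1]$, we prove that
\begin{equation}\label{eq:headline}
S(\omega)\leq \frac{8}{\pi^2}\,\frac{\sigma}{\omega^2}+\frac{4+8/\pi}{\omega}.
\end{equation}
In contrast with \eqref{eq:dechant}, no kinetic quantity appears, and the coefficient of $\sigma/\omega^2$ drops from $2$ to $8/\pi^2$, which is optimal. For a general convex range of perimeter $\ell$, the optimal coefficient is $\ell^2/(2\pi^2)$.
\item We answer the question of \cite{obs} on visible oscillations up to a universal additive constant. As a by-product, we strengthen the eigenvalue bound of \cite{gu}.
\item The converse bounds come from one inequality, which turns a local condition on a planar vector field into a bound on entropy production, with no restriction on the sizes of the jumps.
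\end{enumerate}

\subsection{Organisation}
Section \ref{sec:not} defines the problem. Section \ref{sec:lb} states the lower bounds on dissipation, and Section \ref{sec:ach} describes networks that approach them. Section \ref{sec:main} combines the two, and Section \ref{sec:ex} gives examples. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:sum} concludes.

\section{Notations and Preliminaries}\label{sec:not}
We identify $\mathbb C$ with the plane and write $\ip{a}{b}=\operatorname{Re}(\bar ab)$. The closed unit disc is $\mathbb D$.

A \emph{model} is a stationary irreducible Markov process $(X_t)$ on a finite set $\mathcal X$, together with a \emph{signal} $z:\mathcal X\to\mathbb C$. We denote the jump rates by $q(x,y)$, the stationary law by $\mu$, and stationary expectations by $E$. The generator is
\[
Lv(x)=\sum_{y\neq x}q(x,y)\,\bigl(v(y)-v(x)\bigr),
\]
and stationarity means that $E[Lv]=0$ for every $v$. With the flows $F(x,y)=\mu(x)q(x,y)$, the entropy production rate is
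\begin{equation}\label{eq:sigma}
\sigma=\sum_{\{x,y\}}\bigl(F(x,y)-F(y,x)\bigr)\log\frac{F(x,y)}{F(y,x)}.
\end{equation}
The sum is over unordered pairs. A term is $0$ if both flows vanish, and $+\infty$ if exactly one does. The autocovariance and the power spectrum of the signal are
\[
C(t)=E\Bigl[\overline{(z(X_0)-Ez)}\,(z(X_t)-Ez)\Bigr],\qquad S(\omega)=\int_{-\infty}^\infty e^{-i\omega t}C(t)\,dt .
\]
We take $\omega>0$; negative frequencies are covered by conjugating $z$.

Let $K\subset\mathbb C$ be compact and convex, with diameter $D>0$. For $s\geq0$, define
\begin{equation}\label{eq:Phi}
\Phi_K(s)=\sup\bigl\{\omega S(\omega):\ z(\mathcal X)\subset K,\ \sigma\leq s\,\omega\bigr\},
\end{equation}
the supremum being over all models, with any number of states. Rescaling time shows that $\Phi_K$ does not depend on $\omega$. It is also unchanged when $K$ is translated. Let
\[
h(a)=\max_{b\in K}\ip{a}{b},\qquad \kappa=\frac1{2\pi}\int_0^{2\pi}h(e^{it})\,dt .
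\]
By Cauchy's formula, $2\pi\kappa$ is the perimeter of $K$, a segment being counted twice. In particular, $\kappa=1$ for $\mathbb D$ and $\kappa=2/\pi$ for $[-1,1]$.

Let $N>0$ and $0<V\leq1$. A signal in $[-1,1]$ \emph{shows $N$ coherent oscillations with visibility $V$} at frequency $\omega$ if
\begin{equation}\label{eq:visible}
C(t)=\frac{8V}{\pi^2}\,e^{-\gamma|t|}\cos\omega t+C_0(t),\qquad \gamma=\frac{\omega}{2\pi N},
\end{equation}
for some positive definite function $C_0$. The term $C_0$ allows for harmonics and for any background with a non-negative spectrum. The normalisation $8/\pi^2$ is the power of the fundamental of a $\pm1$ square wave. We let $\Sigma(N,V)$ be the infimum of the entropy per period, $2\pi\sigma/\omega$, over all models that satisfy \eqref{eq:visible}.

\section{The Lower Bounds on Dissipation}\label{sec:lb}
Let $w_*=(\sqrt5-1)/2$, the positive root of $w^2+w=1$. Our first result is a family of linear bounds for the disc.

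\begin{prop}\label{prop:disc}
For every model with $|z|\leq1$ and every $w\in[w_*,1)$,
\begin{equation}\label{eq:disc}
\omega S(\omega)\leq\frac{2}{(1+w)^2(1-w)}\cdot\frac\sigma\omega+\frac{4\sqrt w}{(1+w)^2}.
\end{equation}
\end{prop}

We outline the proof. As in \cite{ohga,shiraishi23}, we place the states in the plane. We place them at the values of the resolvent $u=(i\omega-L)^{-1}z$, rather than at those of the signal. The mean velocity of $u(X_t)$ is then a rotation at frequency $\omega$ plus the bounded term $-z$, whatever the network. We test this velocity against a vector field and compare the result with $\sigma$, one edge at a time. The difficulty is that $|u|$ may be very large on rare states, so that estimates involving $\max|u|$ are of no use. We cut off the rotational part of the field, and cancel the resulting error with a logarithmic potential, which contributes nothing by stationarity. See Sections \ref{sec:lemmas} and \ref{sec:pfdisc}.

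For other ranges, the coefficient of $\sigma$ is governed by the perimeter.

\begin{prop}\label{prop:K}
For every model with $z(\mathcal X)\subset K$,
\[
\omega S(\omega)\leq2\kappa^2\,\frac\sigma\omega+30D^2 .
\]
For $K=[-1,1]$, the constant $30D^2$ may be replaced by $4+8/\pi$.
\end{prop}

The additional step is to show that, where $|u|$ is large, the rotation spreads the argument of $u$ evenly. The function $h$ may then be replaced by its average over directions, at a bounded cost. The proof is in Section \ref{sec:pfK}.

The same vector fields give a statement about eigenvalues, which we prove in Section \ref{sec:pfeig}.

\begin{prop}\label{prop:eig}
Let $L\phi=(-\gamma+i\omega)\phi$, with $\phi\neq0$ and $\gamma,\omega>0$. Then
\begin{equation}\label{eq:eig}
\sigma\geq\max\left\{\frac{(E|\phi|^2)^2}{E|\phi|^4}\cdot\frac{\omega^2}\gamma,\ \ \frac{(E|\phi|)^2}{E|\phi|^2}\cdot\frac{\omega^2}\gamma-\frac\omega2\right\}.
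\end{equation}
\end{prop}

\begin{remark}
The first ratio in \eqref{eq:eig} is at least the factor $E|\phi|^2/\max|\phi|^2$ of \cite{gu}. By H\"older's inequality, the second ratio is at least the first.
\end{remark}

\section{Achievability}\label{sec:ach}
Our constructions use biased random walks on long rings, and an operation that shares time between two models.

\begin{prop}\label{prop:ach}
The following hold.
\begin{enumerate}
\item[(a)] $\Phi_K(0)\geq D^2/4$.
\item[(b)] $\Phi_{\mathbb D}\bigl((1-w)^2/\sqrt w\bigr)\geq 2/\bigl(\sqrt w(1+w)\bigr)$ for $0<w<1$.
\item[(c)] $\Phi_K(s)\geq\Phi_K(s_0)+2\kappa^2(s-s_0)$ for $s>s_0\geq0$.
\item[(d)] $\Sigma(N,V)\leq4\pi^2VN$.
\end{enumerate}
\end{prop}

Part (a) uses a two-state process in equilibrium. Part (b) uses a ring that turns more slowly than the frequency at which it is observed. In part (c), the surplus $s-s_0$ is spent on a highly coherent ring that runs for a vanishing fraction of the time. In part (d), a ring that emits a square wave runs for a fraction $V$ of the time. The proof is in Section \ref{sec:pfach}.

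\section{The Main Result}\label{sec:main}
Let $s_*=w_*^{7/2}\approx0.1856$. As $w$ increases from $w_*$ to $1$, the quantity $(1-w)^2/\sqrt w$ decreases from $s_*$ to $0$.

\begin{thrm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item[(a)] For signals in the unit disc,
\begin{equation}\label{eq:frontier}
\Phi_{\mathbb D}(s)=
\begin{cases}
\dfrac{2}{\sqrt w\,(1+w)}, & s=\dfrac{(1-w)^2}{\sqrt w},\quad w_*\leq w\leq1,\\[3mm]
2s+4w_*^{5/2}, & s\geq s_*.
\end{cases}
\end{equation}
\item[(b)] For every $K$ and every $s\geq0$,
\[
\frac{D^2}4\leq\Phi_K(s)-2\kappa^2s\leq30D^2,\qquad 1\leq\Phi_{[-1,1]}(s)-\frac{8s}{\pi^2}\leq4+\frac8\pi .
\]
\item[(c)] For every $N>0$ and $0<V\leq1$,
\[
4\pi^2VN-\pi^3-2\pi^2\leq\Sigma(N,V)\leq4\pi^2VN .
\]
\end{enumerate}
\end{thrm}

\begin{IEEEproof}
(a) Let $s=(1-w)^2/\sqrt w$ with $w_*\leq w<1$. Proposition \ref{prop:disc} gives
\[
\Phi_{\mathbb D}(s)\leq\frac{2(1-w)+4w}{\sqrt w(1+w)^2}=\frac2{\sqrt w(1+w)},
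\]
and Proposition \ref{prop:ach}(b) gives the reverse inequality. For $s=0$, let $w\uparrow1$ in \eqref{eq:disc} and use Proposition \ref{prop:ach}(a). Since $1+w_*=1/w_*$ and $1-w_*=w_*^2$, the choice $w=w_*$ in \eqref{eq:disc} gives $\Phi_{\mathbb D}(s)\leq2s+4w_*^{5/2}$. We have just shown that equality holds at $s_*$. By Proposition \ref{prop:ach}(c), it holds for all $s\geq s_*$.

(b) The upper bounds are Proposition \ref{prop:K}. The lower bounds follow from parts (a) and (c) of Proposition \ref{prop:ach}, with $s_0=0$.

(c) In \eqref{eq:visible}, $C_0$ is continuous, integrable and positive definite, so its Fourier transform is non-negative. The transform of $e^{-\gamma|t|}\cos\omega t$ at $\omega$ is $1/\gamma+\gamma/(\gamma^2+4\omega^2)\geq1/\gamma$. Hence $\omega S(\omega)\geq(8/\pi^2)\,2\pi VN$. Proposition \ref{prop:K} now gives $\sigma/\omega\geq2\pi VN-\pi^2/2-\pi$, which is the lower bound. The upper bound is Proposition \ref{prop:ach}(d).
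\end{IEEEproof}

\section{Numerical Examples}\label{sec:ex}
The following values are obtained from \eqref{eq:frontier}.
\begin{center}
\begin{tabular}{c|ccccc}
$s$ & $0$ & $0.0401$ & $0.1856$ & $1$ & $10$\\ \hline
$\Phi_{\mathbb D}(s)$ & $1$ & $1.228$ & $1.572$ & $3.201$ & $21.201$
\end{tabular}
\end{center}
Near equilibrium, $\Phi_{\mathbb D}(s)=1+\sqrt s+O(s)$. Since $[-1,1]\subset\mathbb D$, formula \eqref{eq:frontier} also bounds real signals, and it is better than \eqref{eq:headline} for $s\leq4.4$.

For $N=10$ and $V=1$, Theorem \ref{thm:main}(c) places the least entropy per period between $344$ and $395$. The upper value is approached by the square-wave rings of Section \ref{sec:pfach}. On such a ring with $n$ states,
\[
\Gamma=\sum_{x\neq y}F(x,y)\,(z(y)-z(x))^2\sim4\gamma n/\pi^2 .
\]
For large $n$, therefore, \eqref{eq:dechant} gives no positive lower bound on $\sigma$, while \eqref{eq:headline} recovers more than $87\%$ of it.

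\section{Proofs of the Main Results}\label{sec:proofs}
Except in Section \ref{sec:pfeig}, we rescale time so that $\omega=1$. In the proofs of the lower bounds, we may assume that $\sigma<\infty$.

\subsection{Three Lemmas}\label{sec:lemmas}
The first lemma is the standard resolvent form of the spectrum; see, for example, \cite[Appendix S I]{dechant}. The non-zero eigenvalues of $L$ have negative real parts, so we may define $u=(i-L)^{-1}z$.

\begin{lemma}\label{lem:res}
We have $Lu=iu-z$ and $S(1)=2E\ip uz$.
\end{lemma}
\begin{IEEEproof}
The first identity is the definition of $u$. If $Ez=0$, then $u=\int_0^\infty e^{-it}e^{tL}z\,dt$ and $Eu=0$. Since $C(-t)=\overline{C(t)}$,
\[
S(1)=2\operatorname{Re}\int_0^\infty e^{-it}E[\bar z\,e^{tL}z]\,dt=2E\ip uz .
\]
Adding a constant $c$ to such a signal adds $-ic$ to $u$. This changes neither $S(1)$ nor $E\ip uz$, because $Eu=Ez=0$ and $\ip{ic}{c}=0$.
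\end{IEEEproof}

The second lemma is the only place where $\sigma$ enters the lower bounds. Its last step is the integral formula for the logarithmic mean, a mean whose link with entropy production is well known \cite{maas,vu}.

\begin{lemma}\label{lem:seg}
Let $\lambda>0$, and let $\xi:\mathbb C\to\mathbb C$ and $\Psi:\mathbb C\to\mathbb R$ be locally Lipschitz. Suppose that for all $a,d\in\mathbb C$, the functions $\alpha(t)=\ip{\xi(a+td)}{d}$ and $\psi(t)=\Psi(a+td)$ satisfy
\begin{equation}\label{eq:local}
\alpha'(t)\geq\frac{(\alpha(t)-\psi'(t))^2}{4\lambda}\quad\text{for almost every }t .
\end{equation}
Then $E\ip{\xi(v)}{Lv}\leq\lambda\sigma$ for every $v:\mathcal X\to\mathbb C$.
\end{lemma}
\begin{IEEEproof}
By stationarity,
\[
E\ip{\xi(v)}{Lv}=E\ip{\xi(v)}{Lv}-E[L(\Psi\circ v)].
\]
We split the right-hand side into contributions of unordered pairs. Fix a pair $\{x,y\}$ with non-zero flows $F_0=F(x,y)$ and $F_1=F(y,x)$. Put $F_t=(1-t)F_0+tF_1$ and $J=F_0-F_1$, and take $a=v(x)$ and $d=v(y)-v(x)$. Since $(F_t\alpha)'=-J\alpha+F_t\alpha'$, the contribution of this pair is
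\begin{align*}
F_0\alpha(0)-F_1\alpha(1)-J\bigl(\psi(1)-\psi(0)\bigr)
&=\int_0^1\bigl[J(\alpha-\psi')-F_t\,\alpha'\bigr]dt\\
&\stackrel{(a)}\leq\int_0^1\Bigl[J(\alpha-\psi')-\frac{F_t}{4\lambda}(\alpha-\psi')^2\Bigr]dt\\
&\stackrel{(b)}\leq\lambda J^2\int_0^1\frac{dt}{F_t}=\lambda J\log\frac{F_0}{F_1},
\end{align*}
where $(a)$ is \eqref{eq:local}, and $(b)$ follows by maximising a quadratic. Summing over pairs and using \eqref{eq:sigma} proves the lemma.
\end{IEEEproof}

The third lemma supplies the vector fields.

\begin{lemma}\label{lem:field}
Let $\lambda,k,R>0$ satisfy $kR^2\geq2\lambda$. Define $g(r)=k\min\{r,R\}$ and
\begin{equation}\label{eq:xi}
\xi(a)=\frac{g(|a|)^2}{4\lambda}\,a+g(|a|)\,\frac{ia}{|a|},\qquad \xi(0)=0 .
\end{equation}
Then $E\ip{\xi(v)}{Lv}\leq\lambda\sigma$ for every $v:\mathcal X\to\mathbb C$.
\end{lemma}
\begin{IEEEproof}
We apply Lemma \ref{lem:seg} with
\[
\Psi(a)=\begin{cases}
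\dfrac{k^2|a|^4}{16\lambda},&|a|\leq R,\\[3mm]
\dfrac{k^2R^2|a|^2}{8\lambda}-\dfrac{k^2R^4}{16\lambda}+2\lambda\log\dfrac{|a|}R,&|a|\geq R .
\end{cases}
\]
Both $\xi$ and $\Psi$ are continuous, and smooth up to the circle of radius $R$ from either side. They are therefore locally Lipschitz. Condition \eqref{eq:local} is trivial if $d=0$. Otherwise, put $b=a+td$ and $r=|b|$. We have $r=R$ for at most two values of $t$. Also, $\ip{ib}{d}$ does not depend on $t$.

\emph{Case $r<R$:} Here $\alpha=\frac{k^2}{4\lambda}r^2\ip bd+k\ip{ib}d$ and $\alpha-\psi'=k\ip{ib}d$. By the Cauchy--Schwarz inequality,
\[
\alpha'=\frac{k^2}{4\lambda}\bigl(r^2|d|^2+2\ip bd^2\bigr)\geq\frac{k^2\ip{ib}d^2}{4\lambda}.
\]

\emph{Case $r>R$:} Write $g=kR$, $d_1=\ip bd/r$ and $d_2=\ip{ib}d/r$. Then $|d|^2=d_1^2+d_2^2$, $r'=d_1$ and $d_2'=-d_1d_2/r$. From $\alpha=\frac{g^2}{4\lambda}\ip bd+gd_2$, we get
\[
\alpha'=\frac{g^2}{4\lambda}(d_1^2+d_2^2)-\frac{gd_1d_2}r,\qquad \alpha-\psi'=gd_2-\frac{2\lambda d_1}r .
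\]
Consequently,
\[
\alpha'-\frac{(\alpha-\psi')^2}{4\lambda}=\Bigl(\frac{g^2}{4\lambda}-\frac\lambda{r^2}\Bigr)d_1^2 ,
\]
which is non-negative because $gr\geq kR^2\geq2\lambda$.
\end{IEEEproof}

Take $v=u$ in Lemma \ref{lem:field}, and write $r=|u|$. Since $Lu=iu-z$ and $\ip{\xi(u)}{iu}=rg(r)$, we obtain
\begin{equation}\label{eq:key}
E[rg(r)]\leq\lambda\sigma+E\ip{\xi(u)}z .
\end{equation}

\subsection{Proof of Proposition \ref{prop:disc}}\label{sec:pfdisc}
Fix $w\in[w_*,1)$, and set
\[
\lambda=\frac1{(1+w)^2(1-w)},\qquad k=\frac{2\sqrt w}{1+w},\qquad R=\frac{2\lambda}k,\qquad c=\frac{2\sqrt w}{(1+w)^2}.
\]
We have $1/\lambda=1+w(1-w-w^2)\leq1$ and $k\leq1$. Thus $R\geq2$ and $kR^2=2\lambda R\geq2\lambda$, so \eqref{eq:key} applies. Together with Lemma \ref{lem:res} and $|z|\leq1$, it gives
\[
\tfrac12S(1)\leq\lambda\sigma+E\bigl[\ip{u+\xi(u)}z-rg(r)\bigr]\leq\lambda\sigma+\sup_{r\geq0}H(r),
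\]
where
\[
H(r)=\sqrt{r^2\Bigl(1+\frac{g(r)^2}{4\lambda}\Bigr)^2+g(r)^2}\;-\;rg(r).
\]
It remains to show that $H\leq c$.

Let $r\leq R$. Since $g(r)=kr$ and $k^2/(4\lambda)=w(1-w)$, the inequality $H(r)\leq c$ is equivalent to $Q\geq0$, where
\[
Q=(c+kr^2)^2-r^2\bigl(1+w(1-w)r^2\bigr)^2-k^2r^2 .
\]
Substituting $y=w(1+w)r^2$, we find
\begin{align}
w(1+w)^4\,Q&=4(w+y)^2-(1+w)\,y\,\Bigl[\bigl(1+w+(1-w)y\bigr)^2+4w\Bigr]\nonumber\\
&=(y-1)^2\,\bigl[4w^2-(1+w)(1-w)^2y\bigr].\label{eq:factor}
\end{align}
Indeed, in both lines the coefficients of $1,y,y^2,y^3$ are
\[
4w^2,\qquad -1+w-7w^2-w^3,\qquad 2-2w+2w^2+2w^3,\qquad -(1+w)(1-w)^2 .
\]
The condition $r\leq R$ reads $(1+w)(1-w)^2y\leq1$. The last bracket in \eqref{eq:factor} is therefore at least $4w^2-1$, which is positive because $w_*>1/2$. Hence $H\leq c$ on $[0,R]$.

For $r\geq R$, we have $g(r)=2\lambda$ and $H(r)=\sqrt{(1+\lambda)^2r^2+4\lambda^2}-2\lambda r$. The derivative of this function is at most $1-\lambda\leq0$, so $H(r)\leq H(R)\leq c$. We conclude that $S(1)\leq2\lambda\sigma+2c$, which is \eqref{eq:disc}. \qed

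\subsection{Proof of Proposition \ref{prop:K}}\label{sec:pfK}
Translating if necessary, we assume that $0\in K$. Let $\rho=\max_{b\in K}|b|$. Then $h\geq0$ and $0<\kappa\leq\rho\leq D$. Let $\tau=\pi$ if $K=[-1,1]$, and $\tau=2\pi$ otherwise. In both cases $h(e^{i\tau}a)=h(a)$ for all $a$. Define
\[
G(a)=\frac1\tau\int_0^\tau t\,h(e^{it}a)\,dt,\qquad \beta=\max_{b\in K}G(b).
\]

\begin{lemma}\label{lem:avg}
We have $E\ip uz\leq\kappa E|u|+\beta$.
\end{lemma}
\begin{IEEEproof}
Like $h$, the function $G$ is convex and positively homogeneous, and hence subadditive. Since $G(e^{i\theta}a)=\frac1\tau\int_\theta^{\tau+\theta}(t-\theta)h(e^{it}a)\,dt$, we have
\begin{equation}\label{eq:rot}
\frac d{d\theta}G(e^{i\theta}a)\Big|_{\theta=0}=h(a)-\kappa|a| .
\end{equation}
For each state $x$, let $p(x)$ be a subgradient of $G$ at $u(x)$. We use the subgradient inequality three times.
\begin{enumerate}
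\item We have $G(e^{i\theta}u)-G(u)\geq\ip p{(e^{i\theta}-1)u}$ for $\theta$ of either sign. By \eqref{eq:rot}, $\ip p{iu}=h(u)-\kappa|u|$.
\item We have $\ip pz\leq G(u+z)-G(u)\leq G(z)\leq\beta$.
\item We have $L(G\circ u)\geq\ip p{Lu}$ at every state.
\end{enumerate}
Taking expectations in the last inequality gives
\[
0\geq E\ip p{iu-z}\geq E[h(u)]-\kappa E|u|-\beta .
\]
The lemma follows, since $\ip uz\leq h(u)$.
\end{IEEEproof}

We now use \eqref{eq:key} with $\lambda=\kappa^2$, $k=2$ and $R=\kappa$, for which $kR^2=2\lambda$. Let $m=\min\{r/\kappa,1\}$, and write $u=re$ with $|e|=1$. Then $g(r)=2\kappa m$ and $\xi(u)=m^2u+2\kappa m\,ie$. Rearranging \eqref{eq:key}, we get
\begin{equation}\label{eq:T}
2\kappa E|u|-E\ip uz\leq\kappa^2\sigma+E[T],\qquad T=2\kappa r(1-m)+\ip{2\kappa m\,ie-(1-m^2)u}{z}.
\end{equation}
We claim that $T\leq2\kappa\rho$. This is clear if $r\geq\kappa$, since then $m=1$. If $r=\kappa m<\kappa$, then
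\begin{align*}
T&\leq2\kappa^2m(1-m)+\kappa\rho\,m\sqrt{4+(1-m^2)^2}\\
&\stackrel{(a)}\leq\kappa\rho\Bigl[2m(1-m)+2m+\tfrac14m(1-m^2)^2\Bigr]\\
&=\kappa\rho\Bigl[2-(1-m)^2\bigl(2-\tfrac14m(1+m)^2\bigr)\Bigr]\leq2\kappa\rho,
\end{align*}
where $(a)$ uses $\kappa\leq\rho$ and $\sqrt{4+x}\leq2+x/4$.

By Lemma \ref{lem:avg}, the left-hand side of \eqref{eq:T} is at least $E\ip uz-2\beta$. Therefore,
\[
S(1)=2E\ip uz\leq2\kappa^2\sigma+4\kappa\rho+4\beta .
\]
In general, $G(b)\leq\int_0^{2\pi}h(e^{it}b)\,dt=2\pi\kappa|b|$, so $4\kappa\rho+4\beta\leq(4+8\pi)D^2<30D^2$. For $K=[-1,1]$, we have $\kappa=2/\pi$, $\rho=1$ and $\beta=\frac1\pi\int_0^\pi t|\cos t|\,dt=1$, which gives the constant $4+8/\pi$. \qed

\subsection{Proof of Proposition \ref{prop:eig}}\label{sec:pfeig}
Apply Lemma \ref{lem:field} with $\lambda=1$ to $v=b\phi$, where $b>0$. With $r=b|\phi|$, it gives
\[
\sigma\geq E\Bigl[\omega\,rg(r)-\frac\gamma4\,r^2g(r)^2\Bigr].
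\]
First take $k=2$ and $R\geq\max\{1,\max r\}$. Then $\sigma\geq2\omega b^2E|\phi|^2-\gamma b^4E|\phi|^4$. Next take $k=2$ and $R=1$. Since $r-\frac14\leq r\min\{r,1\}\leq r$, we get $\sigma\geq2\omega bE|\phi|-\omega/2-\gamma b^2E|\phi|^2$. Maximising each bound over $b$ yields \eqref{eq:eig}. \qed

\subsection{Proof of Proposition \ref{prop:ach}}\label{sec:pfach}
We begin with the uniform rings, which are also the reference example in \cite{obs}. Fix $\gamma,\Omega>0$, and let $\vartheta=2\pi/n$. The \emph{$(\gamma,\Omega)$-ring} is the walk on $\mathbb Z/n\mathbb Z$ that steps forward at rate $q_+$ and backward at rate $q_-$, where
\[
q_++q_-=\frac\gamma{1-\cos\vartheta},\qquad q_+-q_-=\frac\Omega{\sin\vartheta}.
\]
Both rates are positive for large $n$, and the stationary law is uniform. Since $(q_+-q_-)/(q_++q_-)\to0$, the entropy production rate satisfies
\begin{equation}\label{eq:ringsigma}
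\sigma_n=(q_+-q_-)\log\frac{q_+}{q_-}\sim\frac{2(q_+-q_-)^2}{q_++q_-}\longrightarrow\frac{\Omega^2}\gamma\qquad\text{as }n\to\infty .
\end{equation}
The characters $j\mapsto e^{ilj\vartheta}$ are orthonormal eigenfunctions of $L$. Their eigenvalues are $-\gamma_l+i\Omega_l$, with $\gamma_l=(q_++q_-)(1-\cos l\vartheta)$ and $\Omega_l=(q_+-q_-)\sin l\vartheta$. Hence, with $\hat z_l=\frac1n\sum_jz(j)e^{-ilj\vartheta}$,
\begin{equation}\label{eq:ringC}
C(t)=\sum_{l=1}^{n-1}|\hat z_l|^2e^{-\gamma_l|t|+i\Omega_lt},\qquad S(1)\geq\frac{2\gamma\,|\hat z_1|^2}{\gamma^2+(1-\Omega)^2}.
\end{equation}

The next lemma describes time sharing.

\begin{lemma}\label{lem:mix}
Consider two models with entropy production rates $\sigma^{(1)},\sigma^{(2)}$, signal means $m_1,m_2$ and autocovariances $C_1,C_2$. For $0<\theta<1$ and $\epsilon>0$, there is a model whose signal takes only values of the two given signals, and for which
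\[
\sigma\leq\theta\sigma^{(1)}+(1-\theta)\sigma^{(2)},\qquad C(t)=e^{-\epsilon|t|}\bigl[\theta C_1(t)+(1-\theta)C_2(t)+\theta(1-\theta)|m_1-m_2|^2\bigr].
\]
As $\epsilon\downarrow0$, its spectrum at frequency $1$ tends to $\theta S_1(1)+(1-\theta)S_2(1)$.
\end{lemma}
\begin{IEEEproof}
Take the disjoint union of the two networks, with the stationary law $\mu=\theta\mu_1+(1-\theta)\mu_2$. Its autocovariance is the expression in brackets. Now add $\epsilon\mu(y)$ to every rate $q(x,y)$. The process becomes irreducible, and $\mu$ remains stationary. On functions of mean zero, the generator changes by $-\epsilon$ times the identity, which multiplies the autocovariance by $e^{-\epsilon|t|}$. Both flows of each pair increase by $\epsilon\mu(x)\mu(y)$. This preserves their difference and moves their ratio towards $1$, so no term of \eqref{eq:sigma} increases. Finally, $C_1$ and $C_2$ are integrable, and the transform of $e^{-\epsilon|t|}$ at frequency $1$ is $2\epsilon/(1+\epsilon^2)$. The last assertion follows by dominated convergence.
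\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:ach}]
(a) Take two states, with both rates equal to $1/2$, and map them to two points of $K$ at distance $D$. Then $\sigma=0$, $C(t)=\frac{D^2}4e^{-|t|}$ and $S(1)=D^2/4$.

(b) Let $w<w'<1$, and take the $(\sqrt{w'},1-w')$-ring with $z(j)=e^{ij\vartheta}$. By \eqref{eq:ringsigma}, $\sigma_n<(1-w)^2/\sqrt w$ for large $n$. By \eqref{eq:ringC}, $S(1)\geq2/(\sqrt{w'}(1+w'))$. Let $w'\downarrow w$.

(c) Fix a model with signal in $K$, entropy production rate at most $s_0$, and spectrum $S_0$. Let $0<\delta<s-s_0$ and $0<\theta<1$. On the $(\theta/\delta,1)$-ring, choose $z(j)\in K$ so that $\ip{e^{ij\vartheta}}{z(j)}=h(e^{ij\vartheta})$. Then
\[
\kappa_n:=\operatorname{Re}\hat z_1=\frac1n\sum_jh(e^{ij\vartheta})\longrightarrow\kappa,\qquad \theta\sigma_n\longrightarrow\delta,\qquad \theta S(1)\geq2\kappa_n^2\delta .
\]
Apply Lemma \ref{lem:mix}, giving weight $\theta$ to the ring. For large $n$, the resulting model has $\sigma\leq s$. Letting $\epsilon\downarrow0$ and then $n\to\infty$, we obtain $\Phi_K(s)\geq(1-\theta)S_0(1)+2\kappa^2\delta$. Now let $\theta\downarrow0$ and $\delta\uparrow s-s_0$, and take the supremum over the fixed model.

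(d) Let $\gamma=1/(2\pi N)$ and $0<\epsilon<\gamma$. Take the $(\gamma-\epsilon,1)$-ring, with $n$ a multiple of $4$ and $z(j)=\operatorname{sgn}\cos\bigl((j+\frac12)\vartheta\bigr)$. This signal has mean zero, and
\[
|\hat z_{n-1}|=|\hat z_1|\geq\frac1n\sum_j\bigl|\cos\bigl((j+\tfrac12)\vartheta\bigr)\bigr|=\frac2{n\sin(\pi/n)}\geq\frac2\pi .
\]
If $V<1$, use Lemma \ref{lem:mix}, with $\theta=V$ and this $\epsilon$, to combine the ring with a one-state model whose signal is $0$. If $V=1$, use the ring alone, with $\epsilon=0$. In both cases, by \eqref{eq:ringC}, the terms $l=1$ and $l=n-1$ contribute $2V|\hat z_1|^2e^{-\gamma|t|}\cos t$ to the autocovariance. Every term of the sum is positive definite, and $2|\hat z_1|^2\geq8/\pi^2$, so \eqref{eq:visible} holds. Hence $\Sigma(N,V)\leq2\pi V\sigma_n$. Letting $n\to\infty$ and then $\epsilon\downarrow0$ gives $\Sigma(N,V)\leq2\pi V/\gamma=4\pi^2VN$.
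\end{IEEEproof}

\section{Summary}\label{sec:sum}
We studied the least entropy production of a finite Markov network that emits a bounded signal with a spectral line of given height. For signals in a disc, we obtained the exact trade-off. For every other compact convex range, we obtained its exact limiting slope, with a bounded remainder. The cost $4\pi^2N$ proposed in \cite{obs} fails for eigenvalues, but it is correct for visible oscillations, up to an additive constant, once it is weighted by the visibility.

We have not determined the best additive constant for real signals. Theorem \ref{thm:main}(b) places $\Phi_{[-1,1]}(s)-8s/\pi^2$ between $1$ and $4+8/\pi$, and we leave open whether it equals $1$ for all $s$.

\begin{thebibliography}{99}
\bibitem{cao} Y. Cao, H. Wang, Q. Ouyang, and Y. Tu, ``The free-energy cost of accurate biochemical oscillations,'' \emph{Nat. Phys.}, vol. 11, p. 772, 2015.
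\bibitem{obs} L. Oberreiter, U. Seifert, and A. C. Barato, ``Universal minimal cost of coherent biochemical oscillations,'' \emph{Phys. Rev. E}, vol. 106, 014106, 2022.
\bibitem{santolin} D. Santolin and G. Falasco, ``Dissipation bounds the coherence of stochastic limit cycles,'' \emph{Phys. Rev. Lett.}, 2025.
\bibitem{nagayama} R. Nagayama, A. Kolchinsky, and S. Ito, ``Oscillatory-nonnormal decomposition of dissipation in Ornstein--Uhlenbeck processes,'' arXiv:2606.07263, 2026.
\bibitem{shiraishi26} N. Shiraishi, ``Second largest eigenvalue does not bound stationary entropy production,'' arXiv:2609.34352, 2026.
\bibitem{gu} J. Gu, ``Dissipation-coherence tradeoff for stochastic oscillations,'' arXiv:2606.05498, 2026.
\bibitem{ma} H. Ma, W. Zhang, and J. Gu, ``Inferring entropy production from correlation asymmetry,'' arXiv:2611.38858, 2026.
\bibitem{zheng} C. Zheng, ``Spectral-current bounds on dissipation in stochastic oscillations,'' arXiv:2612.03519, 2026.
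\bibitem{dechant} A. Dechant, ``Thermodynamic constraints on the power spectral density in and out of equilibrium,'' arXiv:2306.00417, 2023.
\bibitem{shiraishi23} N. Shiraishi, ``Entropy production limits all fluctuation oscillations,'' arXiv:2304.12775, 2023.
\bibitem{raux} P. Raux, A. M. Maier, and U. Seifert, ``Lower bounds on entropy production from dynamical correlation functions,'' arXiv:2608.03619, 2026.
\bibitem{barato} A. C. Barato and U. Seifert, ``Coherence of biochemical oscillations is bounded by driving force and network topology,'' \emph{Phys. Rev. E}, vol. 95, 062409, 2017.
\bibitem{ohga} N. Ohga, S. Ito, and A. Kolchinsky, ``Thermodynamic bound on the asymmetry of cross-correlations,'' arXiv:2303.13116, 2023.
\bibitem{jia} C. Jia, ``Fundamental bounds on the oscillation efficiency of Markov networks,'' arXiv:2610.23310, 2026.
\bibitem{skinner} D. J. Skinner and J. Dunkel, ``Improved bounds on entropy production in living systems,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 118, 2021.
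\bibitem{maas} J. Maas, ``Gradient flows of the entropy for finite Markov chains,'' \emph{J. Funct. Anal.}, vol. 261, pp. 2250--2292, 2011.
\bibitem{vu} T. Van Vu and K. Saito, ``Thermodynamic unification of optimal transport: Thermodynamic uncertainty relation, minimum dissipation, and thermodynamic speed limits,'' \emph{Phys. Rev. X}, vol. 13, 011013, 2023.
\end{thebibliography}
\end{document}
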